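\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{\bf A short proof of the limit theorem\\ for mean width bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jenkinson and Werner showed that the volume of the mean width bodies of a $C^2_+$ convex body grows, to first order, by a weighted curvature integral. Suitable weights produce the $L_p$-affine surface areas and the relative entropies of cone measures.
\par
We give a short proof of their theorem. One substitution turns a cap of the polar body, exactly, into a truncated epigraph of the support function, and Taylor's formula then gives its weighted volume. The proof needs neither the smoothness nor the curvature of the polar body, and no rolling theorem. It also locates the boundary of the mean width bodies uniformly.
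\end{abstract}

\section{Introduction.}

Several affine invariants of a convex body $K$ have a meaning in information theory. Paouris and Werner \cite{PW} expressed the relative entropy of the cone measures of $K$ and its polar $K^\circ$ through the $L_p$-affine surface areas of Lutwak \cite{Lu}. Jenkinson and Werner \cite{JW} then obtained all these quantities from one construction. To a weight $f$ on $K^\circ$ they attach the {\em mean width bodies} $K_f[t]\supset K$, which need not be convex. Their main theorem computes the first order term of $|K_f[t]|-|K|$ as $t\to0$.
\par
A point belongs to $K_f[t]$ if the cap that it determines in $K^\circ$ has small weighted volume. Accordingly, the proof in \cite{JW} studies the boundary of $K^\circ$. It uses that $K^\circ$ is again $C^2_+$, and compares its caps with caps of ellipsoids to get a pointwise limit. Boundedness of $K_f[t]$ and Blaschke's rolling theorem give a second estimate, which permits dominated convergence. Finally, the relation between the curvatures of $K$ and $K^\circ$ (see \cite{Hug}) carries the answer back to $K$.
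\par
The closest related results concern polars of floating bodies. They are due to Meyer and Werner \cite{MW} for constant weights and to Besau and Werner \cite{BW} for general ones. The tools of \cite{BW} again include rolling balls and approximating quadrics, and the case $f(\xi)=\|\xi\|^{-(n+1)}$ of the theorem is \cite[Theorem 1.3]{BW}. One could replace dominated convergence by a uniform cap estimate, like the one Prochno \cite[Lemma 4.5]{Pr} uses for floating bodies. Applied to $K^\circ$, however, such an estimate still requires the smoothness of $K^\circ$ and the curvature relation.
\par
Here we show that {\em the differential geometry of $K^\circ$ is not needed}. We leave $K$ along its normals, instead of along rays from the origin. In suitable coordinates, the cap of the point at distance $s$ is then {\em exactly} the set $\{(v,a): g(v)\le a<s\}$, where $g$ is the support function of $K$ on a hyperplane, minus its affine part. The Hessian of $g$ has the principal radii of curvature of $K$ itself as eigenvalues. So one application of Taylor's formula replaces both cap estimates, and its result is already the integrand of the theorem. That integrand turns out to be the rescaled thickness of $K_f[t]\setminus K$.
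\par
The individual devices are known. Caps of $K^\circ$ are read as sets of separating hyperplanes in \cite{BS,Sch2}; see also \cite{GG}. Projective maps like ours relate polarity to the Legendre transform (see, e.g., \cite{AM}). Integration along normals is used for circumscribed random polytopes in \cite{BR} and for illumination bodies in \cite{ASW}. The expansion to second order is common to all arguments of this kind. Our contribution is to combine these devices into a proof that uses only calculus and the two textbook facts (A) and (B) below.

\subsection{Notation}
Throughout, $n\ge2$ and $K\subset\mathbb R^n$ is a convex body with $0$ in its interior. Its support function is $h_K(\xi)=\max_{z\in K}\langle z,\xi\rangle$, and $K^\circ=\{\xi:h_K(\xi)\le1\}$. We write $\|\cdot\|$ for the Euclidean norm, $B^n_2$ for its unit ball, $|\cdot|$ for volume and $b_+$ for $\max\{b,0\}$. The surface measures of $\partial K$ and $S^{n-1}$ are $\mu_K$ and $\omega$, so that $\omega(S^{n-1})=n|B^n_2|$.
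\par
The body $K$ is $C^2_+$ if $\partial K$ is $C^2$ and its Gauss curvature $\kappa_K$ is positive. Then the outer unit normal $N_K:\partial K\to S^{n-1}$ is a $C^1$ diffeomorphism. Its differential at $x$ has eigenvalues $1/r_i(x)$, $1\le i\le n-1$, where the $r_i(x)$ are the principal radii of curvature. We have $\prod_i r_i(x)=1/\kappa_K(x)$ and, by compactness, $r=\min_{x,i}r_i(x)>0$. We use two standard consequences (see \cite[Sections 1.2, 1.7 and 2.5]{Sch}).
\vskip 2mm
\noindent
(A) One has $\nabla h_K(\xi)=N_K^{-1}(\xi/\|\xi\|)$. Hence $h_K$ is $C^2$ on $\mathbb R^n\setminus\{0\}$. At $u=N_K(x)$ its gradient is $x$, and its Hessian on $u^\perp$ has the eigenvalues $r_i(x)$.
\vskip 2mm
\noindent
(B) Every point outside $K$ is of the form $x+sN_K(x)$ for a unique $x\in\partial K$ (its nearest point in $K$) and a unique $s>0$. This $C^1$ parametrization has the Jacobian $\prod_i(1+s/r_i(x))$.

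\section{Mean width bodies.}

Let $f\ge0$ be a Borel function on $K^\circ$. For $z\in\mathbb R^n$, let $K_z$ be the convex hull of $K$ and $z$. The cap of $z$ is
$$
C(z)=K^\circ\setminus K_z^\circ=\{\xi\in\mathbb R^n:\ h_K(\xi)\le1<\langle z,\xi\rangle\}.
$$
Following \cite{JW}, put
$$
w_f(z)=\frac{2}{\omega(S^{n-1})}\int_{C(z)}f(\xi)\,d\xi,
\qquad
K_f[t]=\{z\in\mathbb R^n:\ w_f(z)\le t\}.
$$
The function $w_f$ vanishes on $K$ and is Borel by Tonelli's theorem. Thus for $t\ge0$, $K_f[t]$ is a Borel set containing $K$. If $f(\xi)=\|\xi\|^{-(n+1)}$, then $w_f(z)$ is the difference of the mean widths of $K_z$ and $K$ \cite{GG}, which explains the name.
\vskip 2mm
Let $x\in\partial K$ and let $u$ be an outer unit normal at $x$. For $v\in u^\perp$, put
\begin{equation}\label{g}
g(v)=h_K(u+v)-\langle x,u+v\rangle .
\end{equation}
This function is convex and nonnegative, and $g(0)=0$. The next lemma is the exact formula on which the proof rests. It needs no smoothness.

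\begin{lemma}\label{exact}
For every $s>0$,
$$
w_f(x+su)=\frac{2}{\omega(S^{n-1})}
\iint_{\{(v,a)\in u^\perp\times\mathbb R\,:\ g(v)\le a<s\}}
f(\xi)\,\langle\xi,u\rangle^{n+1}\,da\,dv,
$$
where
\begin{equation}\label{xi}
\xi=\xi(v,a)=\frac{u+v}{\langle x,u+v\rangle+a}.
\end{equation}
In particular, $s\mapsto w_f(x+su)$ is nondecreasing.
\end{lemma}

\noindent
{\bf Proof.}
If $\xi\in C(x+su)$, then $\langle x,\xi\rangle\le1<\langle x+su,\xi\rangle$, and so $\lambda=\langle\xi,u\rangle$ is positive. Write $\xi=\lambda(u+v)$ with $v\in u^\perp$. Then $d\xi=\lambda^{n-1}d\lambda\,dv$, and the cap is described by
$$
h_K(u+v)\le\frac1\lambda<\langle x,u+v\rangle+s.
$$
As $h_K(u+v)>0$, these inequalities already force $\lambda>0$. For fixed $v$, substitute $a=1/\lambda-\langle x,u+v\rangle$. The inequalities become $g(v)\le a<s$, and $\lambda^{n-1}d\lambda$ becomes $\lambda^{n+1}da$. \qed

\vskip 3mm
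\noindent
{\bf Remark.}
The hyperplane $\{z:\langle z,\xi(v,a)\rangle=1\}$ has normal $u+v$ and passes through $x+au$. So the lemma lists the hyperplanes that separate $x+su$ from $K$ by their slope $v$ and their height $a$ above $x$.

\section{The limit theorem, affine surface areas and relative entropies}

Let $K$ be $C^2_+$. For $x\in\partial K$, the point $y(x)=N_K(x)/\langle x,N_K(x)\rangle$ is the unique point of $\partial K^\circ$ with $\langle x,y(x)\rangle=1$. Put
\begin{equation}\label{phi}
\varphi(x)=\frac{\langle x,N_K(x)\rangle^2}{f(y(x))^{\frac2{n+1}}\,\kappa_K(x)^{\frac1{n+1}}},
\qquad
k_n=\frac12\left(\frac{n(n+1)|B^n_2|}{2|B^{n-1}_2|}\right)^{\frac2{n+1}}.
\end{equation}
The following is the main theorem of \cite{JW}. We prove it in Section 4.

\begin{theorem}\label{main}
Let $K$ be a $C^2_+$ convex body in $\mathbb R^n$ with $0$ in its interior, and let $f:K^\circ\to(0,\infty)$ be continuous. Then
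$$
\lim_{t\to0^+}\frac{|K_f[t]|-|K|}{k_n\,t^{\frac2{n+1}}}
=\int_{\partial K}\frac{\langle x,N_K(x)\rangle^2}{f(y(x))^{\frac2{n+1}}\,\kappa_K(x)^{\frac1{n+1}}}\,d\mu_K(x).
$$
\end{theorem}

\noindent
{\bf Remarks.}
\vskip 1mm
\noindent
(i) In the May 2011 arXiv version of \cite{JW}, Theorem 3.1 is printed with $f(y(x))$ in place of $f(y(x))^{2/(n+1)}$. This is a misprint: Lemma 4.3 and the last display of the proof there have the exponent $2/(n+1)$. No other exponent is possible, because $K_{cf}[t]=K_f[t/c]$ for $c>0$.
\vskip 2mm
\noindent
(ii) In \cite{JW} the origin is the centroid of $K$. We do not need this. Moreover, our proof uses continuity and positivity of $f$ only near $\partial K^\circ$. Elsewhere it suffices that $f$ is Borel and nonnegative. So all the weights $\|\xi\|^{-\beta}$, $\beta\in\mathbb R$, are covered as well.
\vskip 3mm

We recall how the geometric interpretations of \cite{JW} follow, with the weights adjusted to the exponent $2/(n+1)$. For $p\ne-n$, the $L_p$-affine surface area \cite{Lu,SW} is
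$$
as_p(K)=\int_{\partial K}\psi_p\,d\mu_K,
\qquad
\psi_p(x)=\kappa_K(x)^{\frac p{n+p}}\,\langle x,N_K(x)\rangle^{-\frac{n(p-1)}{n+p}}.
$$
The functions
$$
p_K(x)=\frac{\kappa_K(x)}{n|K^\circ|\,\langle x,N_K(x)\rangle^n},
\qquad
q_K(x)=\frac{\langle x,N_K(x)\rangle}{n|K|}
$$
are the densities, with respect to $\mu_K$, of probability measures $P_K$ and $Q_K$. These are the cone measure of $K^\circ$, carried over to $\partial K$, and the cone measure of $K$ (see \cite{PW}). Their relative entropy is $D_{KL}(P_K\|Q_K)=\int_{\partial K}p_K\log(p_K/q_K)\,d\mu_K$, and $D_{KL}(Q_K\|P_K)$ is defined with the roles exchanged.

\begin{corollary}\label{cor}
Let $K$ be as in Theorem \ref{main} and let $\psi:\partial K\to(0,\infty)$ be continuous. Define $f$ on $K^\circ$ by
$$
f(\lambda y(x))=1-\lambda+\lambda\,
\frac{\langle x,N_K(x)\rangle^{n+1}}{\kappa_K(x)^{\frac12}\,\psi(x)^{\frac{n+1}2}},
\qquad x\in\partial K,\quad 0\le\lambda\le1.
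$$
Then the limit in Theorem \ref{main} is $\int_{\partial K}\psi\,d\mu_K$. In particular, for any constant $M>\max_{\partial K}\log(q_K/p_K)$, the limit equals
\vskip 1mm
\noindent
(i) $as_p(K)$, if $\psi=\psi_p$;
\vskip 1mm
\noindent
(ii) $M+D_{KL}(P_K\|Q_K)$, if $\psi=p_K\,(M+\log(p_K/q_K))$;
\vskip 1mm
\noindent
(iii) $M-D_{KL}(Q_K\|P_K)$, if $\psi=q_K\,(M+\log(p_K/q_K))$.
\end{corollary}

\noindent
{\bf Proof.}
The map $y:\partial K\to\partial K^\circ$ is the composition of the homeomorphisms $N_K$ and $u\mapsto u/h_K(u)$. Hence $f$ is well defined, continuous and positive. By (\ref{phi}), $\varphi=\psi$. \qed

\vskip 3mm
If $K$ has its centroid at $0$, then by \cite{PW} the affine invariant
$$
\Omega_K=\lim_{p\to\infty}\left(\frac{as_p(K)}{n|K^\circ|}\right)^{n+p}
\quad\text{satisfies}\quad
D_{KL}(P_K\|Q_K)=\log\left(\frac{|K|}{|K^\circ|}\,\Omega_K^{-\frac1n}\right).
$$
So (ii) gives the interpretation of $\Omega_K$ too.

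\section{Proof of Theorem \ref{main}}

Let $K$ and $f$ be as in the theorem. By compactness, $f$ is uniformly continuous, and $f$, $\langle x,N_K(x)\rangle$ and $\varphi$ lie between positive constants. All $o$ and $O$ terms in this section are uniform in $x\in\partial K$. We need one estimate.

\begin{lemma}\label{asymp}
As $s\to0^+$, uniformly in $x\in\partial K$,
$$
w_f\big(x+sN_K(x)\big)=(1+o(1))\left(\frac{s}{k_n\,\varphi(x)}\right)^{\frac{n+1}2}.
$$
\end{lemma}

\noindent
{\bf Proof.}
Let $u=N_K(x)$ and let $g$ be as in (\ref{g}). By (A) and Taylor's formula, in suitable orthonormal coordinates of $u^\perp$,
$$
g(v)=g_0(v)+o(\|v\|^2),
\qquad
g_0(v)=\frac12\sum_{i=1}^{n-1}r_i(x)\,v_i^2\ \ge\ \frac r2\,\|v\|^2.
$$
The remainder is uniform in $x$ because the Hessian of $h_K$ is uniformly continuous on $\{1\le\|\xi\|\le2\}$.
\par
Fix $0<\varepsilon<1$. For small $s$ we then have $|g-g_0|\le\varepsilon s$ on the ball $B_s=\{v\in u^\perp:\|v\|^2\le4s/r\}$. On its boundary $g_0\ge2s$, and so $g>s$. As $g$ and $g_0$ are convex and vanish at $0$, both exceed $s$ outside $B_s$ as well. Therefore, on all of $u^\perp$,
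\begin{equation}\label{sandwich}
\big((1-\varepsilon)s-g_0\big)_+\le(s-g)_+\le\big((1+\varepsilon)s-g_0\big)_+ .
\end{equation}
For $b>0$, the substitution $v_i=\sqrt{2b/r_i(x)}\,z_i$ gives
\begin{equation}\label{quad}
\begin{split}
\int_{u^\perp}(b-g_0)_+\,dv
&=b\,(2b)^{\frac{n-1}2}\kappa_K(x)^{\frac12}\int_{B^{n-1}_2}(1-\|z\|^2)\,dz\\
&=\frac{|B^{n-1}_2|}{n+1}\,\kappa_K(x)^{\frac12}\,(2b)^{\frac{n+1}2}.
\end{split}
\end{equation}
The domain of integration in Lemma \ref{exact} has volume $\int_{u^\perp}(s-g)_+\,dv$. Since $\varepsilon$ in (\ref{sandwich}) is arbitrary, this volume is $1+o(1)$ times the value of (\ref{quad}) at $b=s$.
\par
On that domain, $v\in B_s$ and $0\le a<s$. So (\ref{xi}) gives $\xi=y(x)+O(\sqrt s)$, and the integrand is $(1+o(1))\,f(y(x))\,\langle x,u\rangle^{-(n+1)}$ throughout the domain. Hence
$$
w_f(x+su)=(1+o(1))\,\frac{2|B^{n-1}_2|}{n(n+1)|B^n_2|}\;
\frac{f(y(x))\,\kappa_K(x)^{\frac12}}{\langle x,u\rangle^{n+1}}\;(2s)^{\frac{n+1}2}.
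$$
By (\ref{phi}), this is the assertion. \qed

\vskip 5mm
\noindent
{\bf Proof of Theorem \ref{main}.}
For $\tau>0$, consider the layer
$$
L(\tau)=\{x+sN_K(x):\ x\in\partial K,\ 0<s\le\tau\varphi(x)\}.
$$
By (B), as $\tau\to0$,
\begin{equation}\label{layer}
|L(\tau)|=\int_{\partial K}\int_0^{\tau\varphi(x)}(1+O(s))\,ds\,d\mu_K(x)
=\tau\int_{\partial K}\varphi\,d\mu_K+O(\tau^2).
\end{equation}
Fix $0<\varepsilon<1$ and put $\tau_\pm=(1\pm\varepsilon)\,k_n\,t^{\frac2{n+1}}$. By Lemma \ref{asymp},
$$
w_f\big(x+\tau_\pm\varphi(x)N_K(x)\big)=(1+o(1))\,(1\pm\varepsilon)^{\frac{n+1}2}\,t .
$$
If $t$ is small, then for all $x\in\partial K$ this is less than $t$ for $\tau_-$ and greater than $t$ for $\tau_+$. The outer normal rays cover $\mathbb R^n\setminus K$, and by Lemma \ref{exact} the function $w_f$ is nondecreasing along each of them. Thus
\begin{equation}\label{incl}
L(\tau_-)\subset K_f[t]\setminus K\subset L(\tau_+).
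\end{equation}
By (\ref{layer}) and (\ref{incl}), the lower and upper limits of $(|K_f[t]|-|K|)/(k_nt^{\frac2{n+1}})$ as $t\to0^+$ lie between $(1-\varepsilon)\int_{\partial K}\varphi\,d\mu_K$ and $(1+\varepsilon)\int_{\partial K}\varphi\,d\mu_K$. Letting $\varepsilon\to0$ proves the theorem. \qed

\vskip 3mm
\noindent
{\bf Remark.}
The inclusions (\ref{incl}) say more than the theorem. Along the normal at $x$, the set $K_f[t]\setminus K$ has thickness $(1+o(1))\,k_n\,\varphi(x)\,t^{2/(n+1)}$, uniformly in $x\in\partial K$.

\end{document}
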